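\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dual}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Sharp $L^\infty$-decay in exterior domains]{On the sharp $L^\infty$-decay of
perturbations of stationary Navier-Stokes flows in exterior domains}
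\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $L^\infty$-decay rate of small $L^{3,\infty}$-perturbations of a small
stationary Navier-Stokes flow $w$ in a three-dimensional exterior domain. Koba obtained rates
arbitrarily close to $t^{-1/2}$ and left open whether $t^{-1/2}$ itself holds. We prove that it
holds whenever the velocity at infinity is nonzero. When the velocity at infinity is zero and
$|x||w(x)|$ is small, the exact rate is $t^{-1/2}m_w(\sqrt t)$, where $m_w$ is the maximum modulus
constant of a three-dimensional space of solutions of the linearized stationary system. For a
compactly supported force this rate equals $t^{-1/2+\sigma/2}$, where
$\sigma=7|b|^2/(3840\pi^2)+O(|b|^3)$ and $b$ is the net force on the fluid. Hence, for such forces,
the rate $t^{-1/2}$ holds if and only if $b=0$.
\end{abstract}
\maketitle
\tableofcontents

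\section{Introduction}\label{sect1}
\subsection{Purposes}
We have two aims. The first is to decide whether perturbations of a small stationary flow in
$L^{3,\infty}$ decay in $L^\infty$ as fast as solutions of the heat equation. The second is to
find the exact rate when they do not.

Fix an exterior domain $\Omega\subset\R^3$ with smooth boundary such that
$0\notin\overline\Omega$. Let $u_\infty\in\R^3$ be the velocity at infinity, and let $(w,\pi)$ solve
\begin{equation}\label{stat}
\begin{cases}
-\Delta w+(u_\infty,\nabla)w+(w,\nabla)w+\nabla\pi=\nabla\cdot F,\quad
\nabla\cdot w=0&\text{in }\Omega,\\
w|_{\partial\Omega}=-u_\infty,\quad \lim_{|x|\to\infty}w=0.
\end{cases}
\end{equation}
Write $w\odot v:=w\otimes v+v\otimes w$. If $u_\infty+w+v$ is a nonstationary Navier-Stokes flow
with the same force and boundary conditions as $u_\infty+w$, then
\begin{equation}\label{pert}
v_t+Lv+P\nabla\cdot G(v)=0,\quad v|_{t=0}=v_0,\qquad G(v):=w\odot v+v\otimes v .
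\end{equation}
Here $P$ is the Helmholtz projection and $L=P\{-\Delta+(u_\infty,\nabla)\}$ is the Oseen operator
with the no-slip condition. For $u_\infty=0$ it is the Stokes operator $A$. We consider three
classes of stationary flows, each contained in the previous one.

\begin{assumption}\label{assA}
$w\in L^{3,\infty}(\Omega)\cap(L^{3,1}(\Omega)+L^4(\Omega))$.
\end{assumption}
\begin{assumption}\label{assB}
$u_\infty=0$ and $[w]:=\sup_{x\in\Omega}|x||w(x)|<\infty$.
\end{assumption}
\begin{assumption}\label{assC}
Assumption \ref{assB} holds, and $\nabla\cdot F=0$ for large $|x|$.
\end{assumption}
\noindent Assumption \ref{assA} holds if $w\in L^{3,\infty}\cap L^{q,\infty}$ for some $q>3$.
Under Assumption \ref{assC} the \emph{net force}
\[
b:=\int_{|x|=R}\{\pi I+w\otimes w-\nabla w-(\nabla w)^{T}\}\frac{x}{|x|}\,dS
\]
does not depend on $R$ for large $R$.

Koba \cite{Kob17} studied \eqref{pert} under the conditions
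$w\in L^{3,\infty}\cap L^{3\beta/(3-\beta),\infty}$ and $\nabla w\in L^{\beta,\infty}\cap L^2$,
where $3/2<\beta<3$. For $v_0$ in the closure of $C_{0,\sigma}^\infty$ in $L^{3,\infty}$ he proved
\[
\|v(t)\|_{\infty}=O(t^{-\frac{3-\beta}{2\beta}})\quad\text{as }t\to\infty,
\]
provided that $w$ and $v_0$ are small in $L^{3,\infty}$. The exponent tends to $1/2$ as
$\beta\to3/2$, but the required smallness depends on $\beta$. In the remark following his main
theorems he left open whether $\|v(t)\|_\infty=O(t^{-1/2})$. We show that the answer is yes for
$u_\infty\ne0$ and no for $u_\infty=0$.

\begin{definition}[Generalized mild solutions]
A bounded, weakly-$*$ continuous function $v:(0,\infty)\to L^{3,\infty}_\sigma$ is a
\emph{generalized mild solution} of \eqref{pert} if for all $t>0$ and
$\varphi\in L^{3/2,1}_\sigma$
\[
\dual{v(t),\varphi}=\dual{v_0,\e^{-tL^*}\varphi}
+\int_0^t\dual{G(v(t-s)),\nabla \e^{-sL^*}\varphi}\,ds .
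\]
\end{definition}
\noindent The mild and strong solutions of \cite{Kob17} belong to this class.

\begin{definition}[Maximum modulus constant]
Under Assumption \ref{assB}, let $\cH_w$ be the space of weak solutions
$\phi\in W^{1,4}_{loc}(\overline\Omega)$ of
\[
-\Delta\phi+\nabla\cdot(w\odot\phi)+\nabla\mathfrak p=0,\quad\nabla\cdot\phi=0,\quad
\phi|_{\partial\Omega}=0,\quad \phi(x)=O(|x|^{1/4}).
\]
With $\Omega_R:=\Omega\cap\{|x|<R\}$, we set
\[
m_w(R):=\sup_{0\neq\phi\in\cH_w}\frac{\sup_{\Omega_R}|\phi|}{\max_{|x|=R}|\phi|}.
\]
\end{definition}

\subsection{Main Results and Key Ideas}
Fix $\gamma>0$ and $1<\alpha_0<3$. In the following four theorems $|u_\infty|\le\gamma$ and
$\alpha_0\le\alpha\le3$. The case $\alpha=3$ is that of general $L^{3,\infty}$-data.

\begin{theorem}[$L^\infty$-decay]\label{thmA}
There are $\delta_0,K_0>0$, depending only on $\Omega,\gamma,\alpha_0$, with the following
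property. Suppose that $w$ satisfies Assumption \ref{assA}, that
$v_0\in L^{3,\infty}_\sigma\cap L^{\alpha,\infty}$, and that
$\|w\|_{3,\infty}+\|v_0\|_{3,\infty}\le\delta_0$. Then \eqref{pert} has exactly one generalized
mild solution with $\sup_t\|v(t)\|_{3,\infty}\le K_0\delta_0$. For all $t>0$ it satisfies
\begin{align}
\|v(t)\|_{3,\infty}&\le K_0\,t^{\frac12-\frac3{2\alpha}}\|v_0\|_{\alpha,\infty},\label{A1}\\
\|v(t)\|_{\infty}&\le K\,t^{-\frac3{2\alpha}}
\bigl(1+\min\{\sqrt t,|u_\infty|^{-1}\}\bigr)^{K_0\|w\|_{3,\infty}}\|v_0\|_{\alpha,\infty},
\label{A2}
\end{align}
where $K=K_0\exp(K_0\|w\|_{L^{3,1}+L^4})$. In particular,
$\|v(t)\|_\infty=O(t^{-3/(2\alpha)})$ if $u_\infty\ne0$. The same rate holds for $u_\infty=0$
if $w\in L^{3,1}$.
\end{theorem}

For the lower bounds we use explicit data. Fix $R_0\ge2$ with
$\R^3\setminus\Omega\subset\{|x|<R_0\}$, and a smooth function $\chi$ which is $0$ for
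$|x|\le R_0$ and $1$ for $|x|\ge2R_0$. For a unit vector $a$ put
\[
V_a:=\curl\bigl(\chi\,|x|^{-3/\alpha}a\times x\bigr)\in L^{\alpha,\infty}_\sigma\cap L^\infty .
\]

\begin{theorem}[Exact rate for $u_\infty=0$]\label{thmB}
There are $\eps_0,\eta_0,R_1,K_1>0$, depending only on $\Omega$ and $\alpha_0$, with the following
property. Suppose that $w$ satisfies Assumption \ref{assB} and $[w]\le\eps_0$. Then
$\dim\cH_w=3$, and $1\le m_w(R)<\infty$ for $R\ge R_1$. Moreover:

\noindent$(\mathrm i)$ If $v_0\in L^{3,\infty}_\sigma\cap L^{\alpha,\infty}$ and
$\|v_0\|_{3,\infty}\le\eps_0$, then for $t\ge R_1^2$
\[
\|v(t)\|_\infty\le K_1t^{-\frac3{2\alpha}}m_w(\sqrt t)\,\|v_0\|_{\alpha,\infty}.
\]
$(\mathrm{ii})$ Let $a_1,a_2,a_3$ be an orthonormal basis, let $0<\eta\le\eta_0$, and let $v_j$ be
the solution with datum $\eta V_{a_j}$. Then for all large $t$
\[
\max_{j}\|v_j(t)\|_\infty\ge K_1^{-1}\eta\,t^{-\frac3{2\alpha}}m_w(\sqrt t).
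\]
Thus $\|v(t)\|_\infty=O(t^{-1/2})$ for all small $v_0\in L^{3,\infty}_\sigma$ if and only if $m_w$
is bounded.
\end{theorem}

\begin{theorem}[Compactly supported forces]\label{thmC}
Suppose that $w$ satisfies Assumption \ref{assC} and $[w]\le\eps_0$. Then
$m_w(R)\asymp R^{\sigma}$ for large $R$. The exponent $\sigma$ depends only on $|b|$, is positive
for $b\ne0$, and satisfies
\[
\sigma=\frac{7}{3840\,\pi^2}|b|^2+O(|b|^3).
\]
If $b\neq0$, $a\perp b$ and $0<\eta\le\eta_0$, then the solution with datum $\eta V_a$ satisfies
\begin{equation}\label{C1}
\|v(t)\|_{\infty}\asymp\|v(t)\|_{L^1(\Omega_{R_1})}\asymp t^{-\frac3{2\alpha}+\frac\sigma2}
\quad\text{for large }t.
\end{equation}
\end{theorem}

\begin{theorem}[Optimality of Theorem \ref{thmA}]\label{thmD}
For every small $\eps>0$ there are smooth solutions $w_1,w_2$ of \eqref{stat} with $u_\infty=0$,
$[w_i]\le C\eps$, and forces $|F_i|\le C\eps|x|^{-2}$, such that for large $R$:

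\noindent$(\mathrm i)$ $m_{w_1}(R)\ge cR^{\eps/4}$;

\noindent$(\mathrm{ii})$ $m_{w_2}(R)\ge c(\log R)^{\eps/4}$, although $w_2\in L^{3,r}$ for every
$r>1$.

\noindent Hence for $u_\infty=0$ the linear dependence of the exponent in \eqref{A2} on
$\|w\|_{3,\infty}$ is optimal, and the condition $w\in L^{3,1}$ cannot be relaxed to
$w\in L^{3,r}$ with $r>1$.
\end{theorem}

\begin{remark}\label{rem}
$(\mathrm i)$ Let $u_\infty\ne0$. Interpolation between \eqref{A1} and \eqref{A2} gives
$\|v(t)\|_p=O(t^{-\frac32(\frac1\alpha-\frac1p)})$ for all $3<p\le\infty$, with one smallness
constant. The exponent $3/(2\alpha)$ cannot be improved; see Remark \ref{remopt}.

\noindent$(\mathrm{ii})$ The negative answer for $u_\infty=0$ holds under all the hypotheses of
\cite{Kob17}. Let $(U^b,P^b)$ be the Landau solution with a small force $b\ne0$, and put
\[
w=\curl(\chi\,U^b\times x),\qquad \pi=\chi P^b,\qquad F=w\otimes w-\nabla w+\pi I .
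\]
Then $w=U^b$ for $|x|\geq 2R_0$, Assumption \ref{assC} holds, and
$|\nabla^kw|\le C_k|b||x|^{-1-k}$. For $1<3/\alpha<1+\sigma$ the datum $\eta V_a$ lies in
$L^3_\sigma$, and the decay \eqref{C1} is slower than $t^{-1/2}$.

\noindent$(\mathrm{iii})$ By \eqref{C1} with $\alpha=3$, the usual $L^p$-rate $t^{-1/2+3/(2p)}$
fails for $p>3/\sigma$. So for $u_\infty=0$ the smallness constant in the known $L^p$-decay
theorems must depend on $p$.

\noindent$(\mathrm{iv})$ All our results concern small $w$. For $u_\infty=0$ we identify the exact
rate under Assumption \ref{assB}; under Assumption \ref{assA} alone we prove only the upper bound
\eqref{A2}.
\end{remark}

We now compare with earlier work, beginning with $u_\infty=0$. The stability of small flows in the
critical class goes back to Borchers-Miyakawa \cite{BM95}, Kozono-Yamazaki \cite{KY98}, and
Yamazaki \cite{Yam00}. Takahashi \cite{Tak20} simplified the $L^\infty$-argument of \cite{Kob17}
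and applied it to a rotating obstacle. His rate is $t^{-1/2+3/(2q)}$, with smallness depending on
$q<\infty$. For Landau solutions and other critical flows, stability in $L^2$ or in $L^q$ with
$q<\infty$ was studied by Karch-Pilarczyk \cite{KP11}, Hishida-Schonbek \cite{HS16},
Li-Zhang-Zhang \cite{LZZ}, and Bradshaw-Palmer \cite{BP26}. We know of no earlier result showing
that a loss in the $L^\infty$-rate really occurs.

For $u_\infty\ne0$, Galdi-Heywood-Shibata \cite{GHS97} used the pointwise wake structure of $w$,
and Shibata \cite{Shi01} obtained $L^q$-decay, $q<\infty$, for $w$ small in $L^{3,\infty}$.
Enomoto-Shibata \cite{ES05} reached the rate $t^{-1/2}$ in $L^\infty$ when $w$ is small in
Lebesgue spaces on both sides of $L^3$ and $\nabla w$ is small on both sides of $L^{3/2}$. Weighted
estimates are due to Takahashi \cite{Tak22} and Asami \cite{Asa26}. Theorem \ref{thmA} needs no
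decay of $w$ beyond $L^{3,\infty}$ and no condition on $\nabla w$. It also extends the range
$\alpha>2$ of the $L^\infty$-estimate in \cite{Kob17} to $\alpha>1$.

The proofs rest on two ideas. In the Duhamel integral, each dyadic length $\ell\le\sqrt t$
multiplies the $L^\infty$-bound by $1+O(\|w\|_{3,\infty})$. If $\ell>|u_\infty|^{-1}$, the Oseen
kernel travels farther than its own width, and integrating in time \emph{before} taking the spatial
norm gains a power of $|u_\infty|\ell$. The product of these factors then converges.

If $u_\infty=0$, we show instead that $v(t)$ is close to an element of $\cH_w$ in the region
$|x|\le\sqrt t$. The role of $\cH_w$ is like that of positive harmonic functions for Schr\"odinger
semigroups with inverse-square potentials \cite{DS91,IIY13}, although here there is no maximum
principle. Under Assumption \ref{assC}, $w$ is asymptotic to a Landau solution by
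Korolev-\v Sver\'ak \cite{KS11}. The elements of $\cH_w$ then behave like $|x|^\Lambda c$ for a
$3\times3$ matrix $\Lambda$, which we compute to second order in $b$. A formal counterpart of this
computation is the $\mathrm{Re}^2\log\mathrm{Re}$ term in the drag expansions of Proudman-Pearson
\cite{PP57} and Brenner-Cox \cite{BC63}.

\subsection{Notation}
We write $\|\cdot\|_p$ and $\|\cdot\|_{p,r}$ for the norms of $L^p$ and of the Lorentz space
$L^{p,r}$, and $L^{p,r}_\sigma:=PL^{p,r}(\Omega)$. The dual of $L$ is
$L^*=P\{-\Delta-(u_\infty,\nabla)\}$, and $\dual{\cdot,\cdot}$ is the integral pairing on $\Omega$.
Functions on $\Omega$ are extended by zero when necessary. We put $B_R=\{|x|<R\}$, $n=x/|x|$,
$\rho^\Lambda=\exp(\Lambda\log\rho)$, and
\[
\varpi(s):=s^{1/4}+s^{-1/4}.
\]
Positive constants $C,c$ depend only on $\Omega,\gamma,\alpha_0$ and the exponents involved, unless
we say otherwise. We write $f\asymp g$ if $f/g$ lies between two positive constants; in Theorem
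\ref{thmC} these may depend on $w$, $\alpha$ and $\eta$.

\subsection{Outline of this Paper}
Section \ref{sect2} collects linear estimates. Theorem \ref{thmA} is proved in Section \ref{sect3},
Theorem \ref{thmB} in Section \ref{sect4}, and Theorems \ref{thmC} and \ref{thmD} in Section
\ref{sect5}. The Appendix contains the computation of $\Lambda$.

\section{Preliminaries}\label{sect2}
In this section we recall the decay estimates for the Oseen semigroup, compare this semigroup with
the one in $\R^3$, and record some facts on the stationary Stokes system.

\subsection{Estimates for the Oseen Semigroup}
Let $S(t)$ denote either $\e^{-tL}$ or $\e^{-tL^*}$. The next lemma comes from \cite{KS98,ES05} and,
for \eqref{s5}, from the argument of \cite{Yam00}. For the form stated here, uniform in
$|u_\infty|\le\gamma$, see \cite[Theorems 2.1 and 2.2]{His20} and \cite[Section 2.4]{Kob17}.

\begin{lemma}\label{lemS}
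For $t>0$,
\begin{align}
\|S(t)Pf\|_{q,r}&\le Ct^{-\frac32(\frac1p-\frac1q)}\|f\|_{p,r}
&&(1<p\le q<\infty,\ 1\le r\le\infty),\label{s1}\\
\|S(t)Pf\|_{\infty}&\le Ct^{-\frac3{2p}}\|f\|_{p,\infty}&&(1<p<\infty),\label{s2}\\
\|\nabla S(t)Pf\|_{q,r}&\le Ct^{-\frac12-\frac32(\frac1p-\frac1q)}\|f\|_{p,r}
&&(1<p\le q\le3,\ 1\le r<\infty).\label{s3}
\end{align}
Moreover, for $1<q\le3$,
\begin{equation}\label{s4}
\|S(t)Pf\|_{q,1}+t^{\frac12}\|\nabla S(t)Pf\|_{q,1}\le Ct^{-\frac32(1-\frac1q)}\|f\|_1 ,
\end{equation}
and for $1<p<q\le3$ with $1/p-1/q=1/3$,
\begin{equation}\label{s5}
\int_0^\infty\|\nabla S(t)Pf\|_{q,1}\,dt\le C\|f\|_{p,1}.
\end{equation}
\end{lemma}

For $1<p<\infty$, the Stokes semigroup is bounded and analytic on $L^p_\sigma$ \cite{BS87}, and
$D(A^{1/2})=W^{1,p}_0\cap L^p_\sigma$ with equivalent norms \cite{GS89,BM90}.

\begin{lemma}\label{lemtA}
The estimates \eqref{s1}, \eqref{s3} and \eqref{s5} also hold with $tA\e^{-tA}$ in place of $S(t)$.
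\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemtA}]
Write $tA\e^{-tA}=\e^{-tA/2}(tA\e^{-tA/2})$. The second factor is uniformly bounded on
$L^{p,r}_\sigma$, which gives \eqref{s1} and \eqref{s3}. For \eqref{s5} we follow \cite{Yam00}.
Decomposing $f$ along the sets $\{2^k<|f|\le2^{k+1}\}$, we may assume that $|f|\le1$ and that $f$
vanishes outside a set of measure $\rho^3$. Choose $1<p_0<p<p_1<q$. By \eqref{s3},
\[
\|\nabla tA\e^{-tA}Pf\|_{q,1}\le C\rho^{3/p}t^{-1}
\min_{i=0,1}(\rho^2/t)^{\frac32(\frac1{p_i}-\frac1p)},
\]
and the integral of the right-hand side is $C\rho^{3/p}$.
\end{proof}

\subsection{Comparison with the Whole Space}
Let $L_0=-\Delta\pm(u_\infty,\nabla)$, with the sign corresponding to $S(t)$, and let
$S_0(t)f=(\e^{t\Delta}f)(\cdot\mp tu_\infty)$ be its semigroup in $\R^3$. The following lemma is a
variant of the cut-off argument of \cite{Iwa89,KS98}.

\begin{lemma}\label{lemcomp}
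Let $3/2\le p<\infty$. For $f\in L^p_\sigma$ and $t\ge1$,
\begin{equation}\label{comp}
\|\nabla(S(t)-S_0(t))f\|_{L^2(\Omega)}+\|(S(t)-S_0(t))f\|_{L^6(\Omega)}
\le Ct^{-\frac3{2p}}\|f\|_p .
\end{equation}
If $f\in L^{\alpha,\infty}_\sigma$ with $1<\alpha\le3$, then
\begin{equation}\label{comp2}
\|(S(t)-S_0(t))f\|_{L^6(\Omega)}=o(t^{\frac14-\frac3{2\alpha}})\quad\text{as }t\to\infty.
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemcomp}]
By density we may assume $f\in C^\infty_{0,\sigma}(\Omega)$ and $\|f\|_p=1$. Put
$\Psi(t)=S_0(t)\curl(-\Delta)^{-1}f$. Then $\curl\Psi=S_0(t)f$ and $\|\nabla\Psi(0)\|_p\le C$. Let
$\overline\Psi(t)$ be the mean of $\Psi(t)$ over $B=B_{R_0+1}$. Take $\zeta\in C_0^\infty(B)$ with
$\zeta=1$ on $B_{R_0}$, and set
\[
Y=\curl\{\zeta(\Psi-\overline\Psi)\},\qquad
H=(\partial_t+L_0)Y=\curl\{[L_0,\zeta](\Psi-\overline\Psi)-\zeta\,\partial_t\overline\Psi\}.
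\]
Note that $\partial_t\overline\Psi$ is the mean of $-L_0\Psi$. The Poincar\'e inequality and the
heat kernel bounds give
\[
\|H(t)\|_{3/2}\le C\|\nabla\Psi(t)\|_{W^{1,p}(B)}\le Ct^{-\frac12}(1+t)^{\frac12-\frac3{2p}},
\]
as well as $\|Y(0)\|_{3/2}\le C$ and $\|Y(t)\|_{W^{1,2}}\le Ct^{-3/(2p)}$ for $t\ge1$. The field
$S_0(t)f-Y(t)$ is solenoidal and vanishes in $B_{R_0}$. Duhamel's formula for it reads
\[
(S(t)-S_0(t))f=-Y(t)+S(t)PY(0)+\int_0^tS(t-s)PH(s)\,ds .
\]
For $h$ supported in $B$, \eqref{s1} and \eqref{s3} with the exponents $3/2$ and $12/11$ yield
\[
\|\nabla S(t)Ph\|_2+\|S(t)Ph\|_6\le C\min\{t^{-3/4},t^{-9/8}\}\|h\|_{3/2}.
\]
So the integral over $(t/2,t)$ is at most $Ct^{-3/(2p)}$, and the integral over $(0,t/2)$ is at
most $Ct^{-1/8-3/(2p)}\log(2+t)$. This proves \eqref{comp}.

For $1<p<\alpha$, \eqref{s1} bounds the norm of $S(t)-S_0(t):L^p_\sigma\to L^6$ by
$Ct^{1/4-3/(2p)}$. For $p=4$, \eqref{comp} improves this bound by the factor $t^{-1/4}$. Real
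interpolation gives \eqref{comp2}.
\end{proof}

\subsection{Stationary Stokes System}
We use the maximum modulus theorem \cite{MR94} together with the standard theory of the exterior
problem \cite[Chapter V]{Gal11}.

\begin{lemma}\label{lemB}
For $u\in C(\partial\Omega)$ there is a unique solution $\cB u\in C(\overline\Omega)$ of the
homogeneous Stokes system which equals $u$ on $\partial\Omega$ and tends to $0$ at infinity. It
satisfies
\[
|\cB u(x)|\le C|x|^{-1}\max_{\partial\Omega}|u| .
\]
If $u$ is the trace of a $W^{1,4}$-function, then $\cB u\in W^{1,4}_{loc}(\overline\Omega)$. A
solution in $W^{1,4}_{loc}(\overline\Omega)$ of the homogeneous system which vanishes on
$\partial\Omega$ and is $o(|x|)$ at infinity has the form $c-\cB c$ with $c\in\R^3$.
\end{lemma}

For a continuous field $u$ on $\R^3$ we write $\cD u:=u-\cB u$ on $\Omega$. Let
$E(x)=(I+n\otimes n)/(8\pi|x|)$ be the Stokes fundamental solution. For symmetric matrices $G$ put
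\[
\Gamma(x)G:=\frac{3\,n\cdot Gn-\operatorname{tr}G}{8\pi|x|^2}\,n
=-\Bigl(\sum_{j,k}\partial_kE_{ij}(x)G_{jk}\Bigr)_{i=1,2,3}.
\]
For $0\le\rho\le\infty$ define
\[
T_\rho G(x):=\int_{\R^3}\{\Gamma(x-y)-1_{\{|y|>\rho\}}\Gamma(-y)\}G(y)\,dy .
\]
Thus $T_\infty G=\Gamma*G$, and $u=T_\rho G$ solves $-\Delta u+\nabla\mathfrak p=-\nabla\cdot G$,
$\nabla\cdot u=0$. Since $\Gamma$ is odd,
\begin{equation}\label{shift}
T_{\rho'}G-T_\rho G=\int_{\rho'<|y|<\rho}\Gamma(y)G(y)\,dy\qquad(\rho'<\rho).
\end{equation}

\begin{lemma}\label{lemT}
$(\mathrm i)$ If $|G|\le|y|^{-5/4}$, then $|T_\infty G|\le C|x|^{-1/4}$. If $|G|\le|y|^{-3/4}$,
then $|T_0G|\le C|x|^{1/4}$. If $0<\rho<\infty$ and $|G|\le|y|^{-1}\varpi(|y|/\rho)$, then
$|T_\rho G|\le C\varpi(|x|/\rho)$.

\noindent$(\mathrm{ii})$ If $G$ and $f$ are supported in a ball of radius $4R$, then on $\R^3$
\begin{gather*}
|\Gamma*G|\le CR^{1/2}\|G\|_{6,\infty},\qquad
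|\Gamma*G(x)-\Gamma*G(0)|\le C|x|^{1/2}\|G\|_{6,\infty},\\
|E*f|+R|\nabla E*f|\le CR^{7/4}\|f\|_{12,\infty}.
\end{gather*}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemT}]
For the first two claims of $(\mathrm i)$ we may take $|x|=1$ by scaling. The integrals then
converge, because $|\Gamma(y)|\le C|y|^{-2}$ and $|\Gamma(x-y)-\Gamma(-y)|\le C|y|^{-3}$ for
$|y|\ge2$. The third claim follows from
$T_\rho G=T_\infty(1_{B_\rho}G)+T_0(1_{\R^3\setminus B_\rho}G)$. Assertion $(\mathrm{ii})$ is
H\"older's inequality in Lorentz spaces; for the second estimate we use
$\|\Gamma(x-\cdot)-\Gamma(-\cdot)\|_{6/5,1}\le C|x|^{1/2}$.
\end{proof}

\section{Generalized Mild Solution and $L^\infty$-Decay}\label{sect3}
In this section we prove Theorem \ref{thmA}. Throughout, $w$ satisfies Assumption \ref{assA}.

\subsection{Global-in-Time Generalized Mild Solution}
The construction is the usual one \cite{Yam00,Shi01,Kob17}. We repeat it because our assumptions
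are weaker and we need a larger range of $\alpha$. Define $\cI[G]$ by
\[
\dual{\cI[G](t),\varphi}=\int_0^t\dual{G(t-s),\nabla\e^{-sL^*}P\varphi}\,ds .
\]

\begin{lemma}\label{lemI}
For $3\le p<\infty$, $0\le\beta<1$ and $0<t_*\le\infty$,
\[
\sup_{t<t_*}t^\beta\|\cI[G](t)\|_{p,\infty}
\le\frac{C}{1-\beta}\sup_{t<t_*}t^\beta\|G(t)\|_{\frac{3p}{3+p},\infty}.
\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemI}]
Let $\|\varphi\|_{p',1}\le1$. The exponent $q$ dual to $3p/(3+p)$ satisfies $1/p'-1/q=1/3$ and
$q\le3$. Use \eqref{s5} for $s<t/2$. For $s>t/2$ use \eqref{s3}, which gives
$\|\nabla\e^{-sL^*}P\varphi\|_{q,1}\le C/t$.
\end{proof}

Let $X$ be the Banach space of weakly-$*$ continuous functions
$v:(0,\infty)\to L^{3,\infty}_\sigma$ with
\[
\|v\|_X:=\sup_{t>0}\|v(t)\|_{3,\infty}+\sup_{t>0}t^{3/8}\|v(t)\|_{12,\infty}<\infty .
\]

\begin{proposition}\label{propex}
If $\delta:=\|w\|_{3,\infty}+\|v_0\|_{3,\infty}$ is small, then \eqref{pert} has a generalized mild
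solution with $\|v\|_X\le C\|v_0\|_{3,\infty}$. It is unique in a fixed small ball of
$L^\infty(0,\infty;L^{3,\infty})$. If $v_0\in L^{\alpha,\infty}$, then \eqref{A1} holds, and
\begin{equation}\label{nonlin}
\|v(t)-\e^{-tL}v_0\|_{3,\infty}\le C\delta\,t^{\frac12-\frac3{2\alpha}}\|v_0\|_{\alpha,\infty}.
\end{equation}
\end{proposition}
\begin{proof}[Proof of Proposition \ref{propex}]
The equation is $v=\e^{-tL}v_0+\cI[G(v)]$. For $t<t'$ and $\varphi\in L^{3/2,1}_\sigma$, the
difference $\dual{\cI[G](t')-\cI[G](t),\varphi}$ equals
\[
\dual{\cI[G](t),(\e^{-(t'-t)L^*}-1)\varphi}
+\int_0^{t'-t}\dual{G(t'-s),\nabla\e^{-sL^*}\varphi}\,ds .
\]
So $\cI[G]$ is weakly-$*$ continuous if $G$ is bounded in $L^{3/2,\infty}$, by \eqref{s5}. We have
\begin{equation}\label{lip}
\|G(v)-G(\tilde v)\|_{\frac{3p}{3+p},\infty}
\le C(\|w\|_{3,\infty}+\|v\|_{3,\infty}+\|\tilde v\|_{3,\infty})\|v-\tilde v\|_{p,\infty}.
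\end{equation}
Lemma \ref{lemI} with $(p,\beta)=(3,0)$ and $(12,3/8)$ now gives existence by contraction in $X$.
The case $(3,0)$ alone gives uniqueness.

Let $\beta=3/(2\alpha)-1/2$. Split $v_0$ according to whether $|v_0|$ exceeds
$t^{-3/(2\alpha)}\|v_0\|_{\alpha,\infty}$, and apply \eqref{s1} with $p=\alpha_0$ and $p=3$ to the
two parts. This gives $\|\e^{-tL}v_0\|_{3,\infty}\le Ct^{-\beta}\|v_0\|_{\alpha,\infty}$ uniformly
in $\alpha$. Since $\beta\le3/(2\alpha_0)-1/2<1$, the quantity
$Z=\sup_{t<t_*}t^\beta\|v(t)\|_{3,\infty}$, which is finite for $t_*<\infty$, satisfies
$Z\le C\|v_0\|_{\alpha,\infty}+C\delta Z$. Both \eqref{A1} and \eqref{nonlin} follow.
\end{proof}

By the semigroup law, $v(t_0+\cdot)$ is a solution with datum $v(t_0)$, and
$\|v(t_0)\|_{3,\infty}\le C\|v_0\|_{3,\infty}$. After decreasing $\delta$, every estimate for $v$
therefore applies to $v(t_0+\cdot)$. We call this \emph{restarting at $t_0$}.

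\subsection{Key Estimate for the Oseen Semigroup}
For $\ell>0$ put
\[
\omega(\ell):=\inf_{w=w_0+w_1}\{\ell^{-1/2}\|w_0\|_2+\ell^{1/4}\|w_1\|_4\},\qquad
\vartheta(\ell):=(1+|u_\infty|\ell)^{-1/48}.
\]
Sums over $\ell$ run over the integer powers of $2$. Since $(L^2,L^4)_{2/3,r}=L^{3,r}$, we have
\begin{equation}\label{omega}
\omega(\ell)\le C\|w\|_{3,\infty},\qquad\sum_\ell\omega(\ell)\le C\|w\|_{3,1},\qquad
\sum_{\ell\le1}\omega(\ell)\le C\|w\|_{L^{3,1}+L^4}.
\end{equation}

\begin{lemma}[Gain from transport]\label{lemkey}
Let $\varphi\in C_0^\infty(\Omega)$, $\|\varphi\|_1\le1$, and $\psi(s)=\e^{-sL^*}P\varphi$. Then for
all $\ell>0$
\[
\int_{\ell^2}^{4\ell^2}\Bigl\{\bigl\||w||\nabla\psi(s)|\bigr\|_1
+\ell^{1/4}\bigl\||w||\nabla\psi(s)|\bigr\|_{\frac{12}{11},1}\Bigr\}ds
\le C\omega(\ell)\vartheta(\ell).
\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemkey}]
Put $h=\int_{\ell^2}^{4\ell^2}|\nabla\psi(s)|\,ds$ and $\mu=1+|u_\infty|\ell$. By \eqref{s4},
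\begin{equation}\label{hq}
\|h\|_q\le\int_{\ell^2}^{4\ell^2}\|\nabla\psi(s)\|_q\,ds\le C\ell^{-2+3/q}\qquad(1<q\le3).
\end{equation}
We claim that
\begin{equation}\label{h2}
\|h\|_2\le C\ell^{-1/2}\mu^{-1/6}.
\end{equation}
For $\ell\le2$ this is \eqref{hq}, so let $\ell\geq2$. Put $f=\psi(\ell^2/2)$. Then
$\|f\|_{3/2}\le C\ell^{-1}$ and $\psi(s)=S(s')f$, where $S(s')=\e^{-s'L^*}$ and $s'=s-\ell^2/2$. By
\eqref{comp} with $p=3/2$, replacing $S$ by $S_0$ changes $h$ in $L^2$ by at most
$C\ell^{-1}\le C\ell^{-1/2}\mu^{-1/6}$. Furthermore,
\[
\int_{\ell^2/2}^{4\ell^2}|\nabla S_0(s')f|\,ds'\le k*|f|,\qquad
k(x):=C\ell^{-4}\int_{\ell^2/2}^{4\ell^2}\e^{-|x+s'u_\infty|^2/(32\ell^2)}\,ds'.
\]
We have $\|k\|_1\le C\ell$ and
$\|k\|_\infty\le C\ell^{-4}\min\{\ell^2,\ell/|u_\infty|\}\le C\ell^{-2}\mu^{-1}$. Hence
$\|k\|_{6/5}\le C\ell^{1/2}\mu^{-1/6}$, and Young's inequality proves \eqref{h2}.

Interpolating \eqref{h2} with \eqref{hq} for $q=6/5$, we get
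$\|h\|_{4/3}\le C\ell^{1/4}\mu^{-1/24}$. Therefore
\[
\int_{\ell^2}^{4\ell^2}\bigl\||w||\nabla\psi|\bigr\|_1ds
=\int_\Omega|w|h\,dx\le C\omega(\ell)\mu^{-1/24}.
\]
On the other hand, \eqref{hq} with $q=3$ and $q=12/7$ gives
\[
\int_{\ell^2}^{4\ell^2}\bigl\||w||\nabla\psi|\bigr\|_{6/5}\,ds\le C\ell^{-1/2}\omega(\ell).
\]
We conclude by $\|\cdot\|_{12/11,1}\le C\|\cdot\|_1^{1/2}\|\cdot\|_{6/5}^{1/2}$ and the
Cauchy-Schwarz inequality in $s$.
\end{proof}

\subsection{$L^\infty$-Asymptotic Stability}
\begin{proof}[Proof of Theorem \ref{thmA}]
Only the $L^\infty$-estimates remain. By \eqref{A1} and restarting at $t/2$, it suffices to treat
$\alpha=3$. Put $d=\|v_0\|_{3,\infty}$ and fix $t_*<\infty$. For dyadic $\rho$ define
\[
N_\rho(f):=\inf_{f=f_1+f_2}\{\rho^{-1/4}\|f_1\|_{12,\infty}+\|f_2\|_\infty\},\qquad
\cN(\rho):=\sup_{0<t\le t_*}t^{1/2}N_\rho(v(t)).
\]
Since $\|v\|_X\le Cd$, we have $t^{1/2}N_\rho(v(t))\le Cd\,(t/\rho^2)^{1/8}$. So $\cN(\rho)$ is
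finite, and the times $t\le2\rho^2$ contribute at most $Cd$.

Let $2\rho^2<t\le t_*$. For $\varphi\in C_0^\infty(\Omega)$ and $\psi(s)=\e^{-sL^*}P\varphi$,
restarting gives
\begin{multline*}
\dual{v(t),\varphi}=\dual{\e^{-tL/2}v(t/2),\varphi}
+\int_0^{t/2}\dual{(v\otimes v)(t-s),\nabla\psi(s)}\,ds\\
+\Bigl(\int_0^{\rho^2}+\int_{\rho^2}^{t/2}\Bigr)\dual{w\odot v(t-s),\nabla\psi(s)}\,ds
=:J_1+J_2+J_3+J_4 .
\end{multline*}
By \eqref{s2}, $|J_1|\le Cd\,t^{-1/2}\|\varphi\|_1$. By \eqref{s4} with $q=6/5$,
\[
|J_2|\le Cd^2t^{-3/4}\int_0^{t/2}s^{-3/4}ds\,\|\varphi\|_1\le Cd\,t^{-1/2}\|\varphi\|_1 .
\]
By \eqref{s5} and \eqref{s3} with $p=12/11$,
\begin{align*}
|J_3|&\le C\|w\|_{3,\infty}t^{-1/2}\cN(\rho)\int_0^{\rho^2}
\bigl\{\rho^{1/4}\|\nabla\psi\|_{\frac{12}7,1}+\|\nabla\psi\|_{\frac32,1}\bigr\}ds\\
&\le C\|w\|_{3,\infty}t^{-1/2}\cN(\rho)\,\rho^{1/4}\|\varphi\|_{\frac{12}{11},1}.
\end{align*}
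In $J_4$ we use the norm $N_\ell$ for $v(t-s)$ when $\ell^2<s<4\ell^2$. Lemma \ref{lemkey} gives
\[
|J_4|\le Ct^{-1/2}\sum_{\rho\le\ell\le\sqrt{t_*}}\omega(\ell)\vartheta(\ell)\cN(\ell)\,
\|\varphi\|_1 .
\]
By duality, $J_3$ defines a function in $L^{12,\infty}$, and $J_1+J_2+J_4$ defines one in
$L^\infty$. Hence
\[
\cN(\rho)\le Cd+C\|w\|_{3,\infty}\cN(\rho)
+C\sum_{\rho<\ell\le\sqrt{t_*}}\omega(\ell)\vartheta(\ell)\cN(\ell).
\]
We absorb the second term and argue by downward induction on $\rho$. This yields
\[
\cN(\rho)\le Cd\prod_{\rho<\ell\le\sqrt{t_*}}\bigl(1+C\omega(\ell)\vartheta(\ell)\bigr).
\]
Since $\|f\|_\infty\le\sup_\rho N_\rho(f)$, we obtain
\[
t_*^{1/2}\|v(t_*)\|_\infty\le Cd\exp\Bigl(C\sum_{\ell\le\sqrt{t_*}}
\omega(\ell)\vartheta(\ell)\Bigr).
\]
Finally,
\[
\sum_{1<\ell\le\sqrt{t_*}}\vartheta(\ell)\le C+C\log\bigl(1+\min\{\sqrt{t_*},|u_\infty|^{-1}\}\bigr).
\]
Together with \eqref{omega}, this gives \eqref{A2} and the assertion for $w\in L^{3,1}$.
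\end{proof}

\section{Exact Decay Rate for $u_\infty=0$}\label{sect4}
In this section we prove Theorem \ref{thmB}. Throughout, $w$ satisfies Assumption \ref{assB}, and
$\eps:=[w]$ and $\|v_0\|_{3,\infty}$ are small. Note that $\|w\|_{p,\infty}\le C\eps$ for
$3\le p\le\infty$. No constant in this section depends on $w$.

\subsection{Reduction to a Stationary System}
\begin{lemma}\label{lemstat}
Let $t>0$, $R=\sqrt t$, and $\kappa:=C_*R^{-1}\|v(t/2)\|_{3,\infty}$ with a suitable constant
$C_*$. Then $v=v(t)$ belongs to $W^{1,4}_0(\Omega)$ and is a weak solution of
\begin{equation}\label{frozen}
-\Delta v+\nabla\mathfrak p=g-\nabla\cdot G(v),\qquad\nabla\cdot v=0,
\end{equation}
where
\begin{equation}\label{kappa}
\|v\|_{12,\infty}\le\kappa R^{1/4},\qquad\|g\|_{12,\infty}\le\kappa R^{-7/4},\qquad\kappa R\le1 .
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemstat}]
We use a time-scaling parameter as in \cite{Ang90}. For $1<\lambda\le2$ the function
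$v_\lambda(t)=v(\lambda t)$ satisfies
\[
v_\lambda=\e^{-\lambda tA}v_0+\cI_\lambda[G(v_\lambda)],
\]
where $\cI_\lambda$ is $\cI$ with $\e^{-sA}$ replaced by $\lambda\e^{-\lambda sA}$. We have
$\partial_\lambda(\lambda\e^{-\lambda sA})=(1-\lambda sA)\e^{-\lambda sA}$. So, by Lemma
\ref{lemtA}, $\cI_\lambda-\cI$ obeys the estimate of Lemma \ref{lemI} with an additional factor
$\lambda-1$. Likewise $\|(\e^{-\lambda tA}-\e^{-tA})v_0\|_X\le C(\lambda-1)\|v_0\|_{3,\infty}$.
Using \eqref{lip} and absorbing, we get
\[
\|v_\lambda-v\|_X\le C(\lambda-1)\|v_0\|_{3,\infty}.
\]
Thus $v$ is locally Lipschitz with values in $L^{3,\infty}\cap L^{12,\infty}\subset L^4\cap L^8$,
and $G(v)$ is continuous in $L^4$.

Let $-g$ be a weak limit in $L^4$ of $(v(t+h)-v(t))/h$ along a sequence $h\downarrow0$. Restarting
at $t/2$, we obtain \eqref{kappa}. The integral equation on $(t,t+h)$ extends by density to test
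functions in $L^{4/3}_\sigma$. Dividing it by $h$ and letting $h\downarrow0$, we find
\[
\dual{v(t),A\varphi}=\dual{g,\varphi}+\dual{G(v(t)),\nabla\varphi}
\]
for all $\varphi$ in the domain of $A$ in $L^{4/3}_\sigma$. In particular,
$|\dual{v(t),(1+A)\varphi}|$ is bounded by a multiple of $\|(1+A)^{1/2}\varphi\|_{4/3}$. Hence
$v(t)$ lies in the domain of $A^{1/2}$ in $L^4_\sigma$, and \eqref{frozen} follows.
\end{proof}

\subsection{Structure of the Space $\cH_w$}
Let $Y$ be the space of continuous fields on $\R^3$ with
$\|u\|_Y:=\sup(1+|x|)^{-1/4}|u(x)|<\infty$. Put
\[
\cT u:=T_0(w\odot\cD u).
\]
By Lemmas \ref{lemB} and \ref{lemT}, $\|\cT\|_{Y\to Y}\le C\eps\le1/2$. For $c\in\R^3$ and
$\rho\ge R_0$ define
\[
u_c:=(1-\cT)^{-1}c,\qquad\phi_c:=\cD u_c,\qquad
M(\rho)c:=c+\int_{\Omega_\rho}\Gamma(y)(w\odot\phi_c)\,dy .
\]
For fields $W,u$ on the unit sphere we write
\begin{equation}\label{defM}
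\cM(W,u):=\int_{S^2}\Gamma(n)(W\odot u)\,dS
=\frac1{4\pi}\int_{S^2}\{3(n\cdot W)(n\cdot u)-W\cdot u\}\,n\,dS .
\end{equation}
Then for almost every $\rho$
\begin{equation}\label{ode}
\rho M'(\rho)c=\cM\bigl(\rho w(\rho\,\cdot),\phi_c(\rho\,\cdot)\bigr).
\end{equation}

\begin{proposition}\label{propH}
The map $c\mapsto\phi_c$ is an isomorphism of $\R^3$ onto $\cH_w$. For $\rho\ge R_0$ the matrix
$M(\rho)$ is invertible, and for $x\in\Omega$
\begin{equation}\label{flat}
|\phi_c(x)-M(\rho)c|\le C\bigl\{\eps\varpi(|x|/\rho)+\rho^{1/4}|x|^{-1}\bigr\}|M(\rho)c| .
\end{equation}
\end{proposition}
\begin{proof}[Proof of Proposition \ref{propH}]
Since $w\odot\phi_c$ is locally bounded, $u_c\in W^{1,4}_{loc}$, and so $\phi_c\in\cH_w$. If
$\phi_c=0$, then $u_c=c$ and $c-\cB c=0$, whence $c=0$. If $\phi\in\cH_w$, then
$\phi-\cD T_0(w\odot\phi)=\cD c$ for some $c$, by Lemma \ref{lemB}. The field
$u=c+T_0(w\odot\phi)$ satisfies $\cD u=\phi$ and $u=c+\cT u$. Thus $\phi=\phi_c$.

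By \eqref{shift},
\[
u_c=M(\rho)c+T_\rho(w\odot\cD u_c).
\]
Put $\|u\|_{(\rho)}=\sup_{\overline\Omega}|u(x)|/\varpi(|x|/\rho)$. Lemma \ref{lemB} gives
$|\cB u(x)|\le C\rho^{1/4}|x|^{-1}\|u\|_{(\rho)}$, so $\cD$ is bounded in this norm uniformly in
$\rho$. By Lemma \ref{lemT}, $\|u_c-M(\rho)c\|_{(\rho)}\le C\eps\|u_c\|_{(\rho)}$. Hence
$\|u_c\|_{(\rho)}\le C|M(\rho)c|$, and \eqref{flat} follows. If $M(\rho)c=0$, then \eqref{flat}
gives $\phi_c=0$, so $c=0$.
\end{proof}

For $\phi=\phi_c$ write $\xi_\rho(\phi):=M(\rho)c$. We fix $R_1\ge2R_0$ so large, and take $\eps$
so small, that \eqref{flat} implies
\begin{equation}\label{sphere}
|\phi(x)-\xi_\rho(\phi)|\le\tfrac1{10}|\xi_\rho(\phi)|\qquad\text{for }|x|=\rho\ge R_1 .
\end{equation}
Consequently, for $R\ge R_1$,
\begin{equation}\label{mw}
1\le m_w(R)\asymp\sup\Bigl\{\sup_{\Omega_R}|\phi|\ ;\ \phi\in\cH_w,\ |\xi_R(\phi)|=1\Bigr\}<\infty .
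\end{equation}

\subsection{Approximation by Stationary Solutions}
\begin{proposition}\label{propapp}
Let $R\ge R_1$, and let $v\in W^{1,4}_0(\Omega)$ satisfy \eqref{frozen} and \eqref{kappa}. Then
$|v(x)|\le C\kappa$ for $|x|\ge R$. Moreover, there is $\phi\in\cH_w$ such that
\begin{equation}\label{app}
|\xi_R(\phi)|\le C\kappa,\qquad|v(x)-\phi(x)|\le C\kappa(|x|/R)^{1/4}\quad\text{in }\Omega .
\end{equation}
\end{proposition}
\begin{proof}[Proof of Proposition \ref{propapp}]
By Sobolev's embedding $v$ is bounded and continuous. Since
$\|1_{\{|y|>R/2\}}w\|_{12,\infty}\le CR^{-3/4}$, \eqref{kappa} gives
\begin{equation}\label{Gfar}
\|1_{\{|y|>R/2\}}w\odot v\|_{6,\infty}+\|v\otimes v\|_{6,\infty}\le C\kappa R^{-1/2}.
\end{equation}

\noindent Step 1: Bound for $|x|\ge R$.

Let $B\subset\Omega$ be the ball with center $x$ and radius $R/2$. By \eqref{Gfar} and Lemma
\ref{lemT}, the potential $\Gamma*(1_BG(v))+E*(1_Bg)$ is bounded by $C\kappa$. Its difference with
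$v$ solves the homogeneous Stokes system in $B$, and the mean of the modulus of this difference
over $B$ is at most $C\kappa$. The interior estimate gives $|v(x)|\le C\kappa$.

\smallskip\noindent Step 2: Representation of $v$ in $\Omega_{2R}$.

Put $G_1=1_{\Omega_R}w\odot v$ and
\[
u_1=\Gamma*G_1,\qquad h_1=\Gamma*\{1_{\Omega_{4R}}(G(v)-G_1)\}+E*(1_{\Omega_{4R}}g).
\]
By \eqref{Gfar} and Lemma \ref{lemT}, $h=h_1$ satisfies
\begin{equation}\label{hold}
|h|\le C\kappa\ \text{ in }\R^3,\qquad|h(x)-h(0)|\le C\kappa(|x|/R)^{1/2}\ \text{ in }B_R .
\end{equation}
From $\|G_1\|_{6,\infty}\le C\kappa R^{1/4}$ we get $|u_1|\le C\kappa R^{3/4}$ in $\R^3$. From
$\|G_1\|_1\le C\kappa R^2$ and \eqref{Gfar} we get $|u_1|\le C\kappa$ for $|x|\ge R$. Thus, for any
$h$ satisfying \eqref{hold},
\begin{equation}\label{far}
|u_1|+|h|+|\cB(u_1+h)|\le C\kappa\quad\text{for }|x|\ge R .
\end{equation}
The field $z=v-\cD(u_1+h_1)$ solves the homogeneous Stokes system in $\Omega_{4R}$ and vanishes on
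$\partial\Omega$. By Step 1 and \eqref{far}, $|z|\le C\kappa$ for $R\le|x|\le4R$. Interior
estimates give $|\nabla^kz|\le C_k\kappa R^{-k}$ for $2R\le|x|\le3R$, and the corresponding bounds
for the pressure up to a constant. Cut $z$ off in this shell and restore the divergence condition
with the Bogovskii operator; this is possible because $z$ has zero flux. The resulting field equals
$z$ in $\Omega_{2R}$, has bounded support, and solves the Stokes system in $\Omega$ with a force
$f$ supported in the shell, where $|f|\le C\kappa R^{-2}$. By Lemma \ref{lemB} it equals
$\cD(E*f)$. So $h=h_1+E*f$ satisfies \eqref{hold}, and
\[
v=\cD(u_1+h)\quad\text{in }\Omega_{2R}.
\]

\noindent Step 3: Choice of $\phi$.

Define $u=u_1+h$ in $B_{2R}$ and $u=v+\cB(u_1+h)$ in $\Omega$. The two definitions agree on
$\Omega_{2R}$. We have $u\in Y$, $\cD u=v$, and $|u|\le C\kappa$ for $|x|\ge R$. Put $c=u(0)$ and
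$G_2=w\odot v-G_1$. Since $T_0G_1=u_1-u_1(0)$,
\[
u-c-\cT u=u-u_1-h(0)-T_0G_2 .
\]
By Step 1, $|G_2|\le C\kappa R^{-1/4}|y|^{-3/4}$, so $|T_0G_2|\le C\kappa(|x|/R)^{1/4}$. The
remaining part $u-u_1-h(0)$ equals $h-h(0)$ in $B_R$ and is bounded by $C\kappa$ outside $B_R$.
Hence $\|u-c-\cT u\|_Y\le C\kappa R^{-1/4}$, and therefore
\[
\|u-u_c\|_Y\le C\kappa R^{-1/4}.
\]
Applying $\cD$, we obtain the second estimate in \eqref{app} with $\phi=\phi_c$. On $|x|=R$ this
gives $|\phi|\le C\kappa$, and the first estimate follows from \eqref{sphere}.
\end{proof}

\subsection{Upper and Lower Bounds}
\begin{proof}[Proof of Theorem \ref{thmB}]
Put $\nu=3/\alpha$ and $R=\sqrt t\ge R_1$. We apply Lemma \ref{lemstat} and Proposition
\ref{propapp} to $v(t)$. By \eqref{A1}, $\kappa\le CR^{-\nu}\|v_0\|_{\alpha,\infty}$. From
\eqref{app} and \eqref{mw} we get $\|v(t)\|_\infty\le C\kappa\,m_w(R)$, which is $(\mathrm i)$.

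For $(\mathrm{ii})$ let $v_0=\eta V_a$, so that $\kappa\le C\eta R^{-\nu}$. The field $V_a$ differs
by an integrable function from the homogeneous field
\[
V=\curl(|x|^{-\nu}a\times x)=|x|^{-\nu}\{(2-\nu)a+\nu(a\cdot n)n\}.
\]
The spherical mean of $V$ is $(2-2\nu/3)|x|^{-\nu}a$. Hence $(\e^{\Delta}V)(0)=c_\nu a$, where
$c_\nu$ is bounded above and below by positive constants for $1\le\nu\le3/\alpha_0$. Since
$\nabla\e^\Delta V$ is bounded, scaling gives
\[
R^\nu\e^{t\Delta}V_a(x)=c_\nu a+O(|x|/R)+O(R^{\nu-3}).
\]
Let $0<\theta<1/2$, and let $\overline v$ be the mean of $v(t)$ over $\theta R<|x|<2\theta R$. By
\eqref{comp2} and \eqref{nonlin}, as $t\to\infty$,
\begin{equation}\label{mean}
|\eta^{-1}R^\nu\overline v-c_\nu a|\le C\theta+C(\theta)(\|w\|_{3,\infty}+\eta)+o(1).
\end{equation}
By \eqref{app} and \eqref{flat} with $\rho=R$,
\[
\eta^{-1}R^\nu|\overline v-\xi_R(\phi)|\le C\theta^{1/4}+C(\theta)(\eps+R^{-3/4}).
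\]
We choose first $\theta$, and then $\eps_0$ and $\eta_0$. For all large $t$ we obtain
\begin{equation}\label{dir}
\Bigl|\frac{R^\nu\xi_R(\phi)}{\eta c_\nu}-a\Bigr|\le\frac1{10},\qquad
\|v(t)\|_\infty\ge|\overline v|\ge\frac12\eta c_\nu R^{-\nu}.
\end{equation}

Apply this to $a_1,a_2,a_3$, and call the resulting fields $\phi_1,\phi_2,\phi_3$. The vectors
$R^\nu\xi_R(\phi_j)/(\eta c_\nu)$ are the columns of a matrix whose inverse has norm at most $2$. So
\eqref{mw} gives $\max_j\sup_{\Omega_R}|\phi_j|\ge c\,\eta R^{-\nu}m_w(R)$. By \eqref{app},
\[
\max_j\|v_j(t)\|_\infty\ge\eta R^{-\nu}\{c\,m_w(R)-C\}.
\]
Combining this with the second inequality in \eqref{dir} proves $(\mathrm{ii})$.
\end{proof}

\begin{remark}\label{remopt}
If $u_\infty\ne0$, the proof of \eqref{mean} applies unchanged to the shell centered at
$tu_\infty$. So for small $\|w\|_{3,\infty}+\eta$ the solution with datum $\eta V_a$ satisfies
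$\|v(t)\|_\infty\ge c\,\eta\,t^{-3/(2\alpha)}$ for large $t$.
\end{remark}

\section{Growth of the Maximum Modulus Constant}\label{sect5}
In this section we prove Theorems \ref{thmC} and \ref{thmD}. We keep the assumptions of Section
\ref{sect4}.

\subsection{Asymptotically Homogeneous Flows}
Let $W$ be continuous on $\R^3\setminus\{0\}$ and homogeneous of degree $-1$, with $|x||W|\le\eps$.
By Lemma \ref{lemT}, for each $a\in\R^3$ the equation
\begin{equation}\label{Phi}
u=a+T_1(W\odot u)
\end{equation}
has a unique solution with $\sup|u(x)|/\varpi(|x|)<\infty$. We write it as $u(x)=\Phi(x)a$, so that
$|\Phi(x)-I|\le C\eps\varpi(|x|)$. Define the matrix $\Lambda=\Lambda(W)$ by
\[
\Lambda a:=\cM(W,\Phi a).
\]
Its norm is at most $C\eps\le1/8$.

\begin{lemma}\label{lemhom}
We have $\Phi(x)=\Phi(n)|x|^\Lambda$ for $|x|\ge1$. If $w-W=O(|x|^{-3/2})$, then there is an
invertible matrix $C_0$ such that for all large $\rho$ and all $c\in\R^3$
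\begin{equation}\label{Mhom}
|M(\rho)c-\rho^\Lambda C_0c|\le\tfrac14|M(\rho)c| .
\end{equation}
Consequently $m_w(R)\asymp\max_{1\le\rho\le R}\|\rho^{-\Lambda}\|$, with constants depending on $w$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemhom}]
Let $\rho\ge1$. By \eqref{shift} and scaling, $\Phi(\rho\,\cdot)a$ solves \eqref{Phi} with $a$
replaced by
\[
C(\rho)a:=a+\int_{1<|y|<\rho}\Gamma(y)(W\odot\Phi a)\,dy .
\]
Uniqueness gives $\Phi(\rho x)=\Phi(x)C(\rho)$. Since $\Phi(n)$ is invertible,
$C(\rho\rho')=C(\rho)C(\rho')$. As $C'(1)=\Lambda$, we get $C(\rho)=\rho^\Lambda$.

In the rest of the proof constants may depend on $w$. Put $H=w\odot\phi_c-W\odot u_c$. In $\Omega$
we have $H=(w-W)\odot u_c-w\odot\cB u_c$, and outside $\Omega$ we have $H=-W\odot u_c$. Hence
$|H|\le C|c||y|^{-5/4}$. By Lemma \ref{lemT} and contraction, there is a field $Z$, linear in $c$,
with
\[
Z=T_\infty(W\odot Z+H),\qquad|Z|\le C|c||x|^{-1/4}.
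\]
Since $u_c=c+T_0(W\odot u_c+H)$, \eqref{shift} shows that $u_c-Z$ solves \eqref{Phi} for some
$a=C_0c$. Therefore
\begin{equation}\label{asy}
\phi_c(x)=\Phi(n)|x|^\Lambda C_0c+O(|c||x|^{-1/4}).
\end{equation}
By \eqref{ode} and \eqref{sphere}, $|\rho M'(\rho)c|\le\frac18|M(\rho)c|$ for $\rho\ge R_1$ if
$\eps$ is small. So $|M(\rho)c|\ge C^{-1}\rho^{-1/8}|c|$. In view of \eqref{sphere} and
\eqref{asy}, this shows that $C_0$ is invertible. It also shows that the error in \eqref{asy} is
$o(|M(\rho)c|)$ on $|x|=\rho$. Now \eqref{Mhom} follows from \eqref{sphere} and
$|\Phi(n)-I|\le C\eps$.

Put $y=R^\Lambda C_0c$. For $\rho_1\le|x|\le R$, with $\rho_1$ large and fixed, we have
$|\phi_c(x)|\asymp|(R/|x|)^{-\Lambda}y|$. On $\Omega_{\rho_1}$ we have
$\sup|\phi_c|\asymp|c|\asymp|R^{-\Lambda}y|$. This gives the formula for $m_w$.
\end{proof}

\subsection{Compactly Supported Forces}
The Landau solution $U^b$ is the $(-1)$-homogeneous solution of the stationary Navier-Stokes
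system in $\R^3$ with the point force $b$ at the origin; $U^0=0$. The following proposition is
proved in the Appendix.

\begin{proposition}\label{propL}
Let $b\neq0$ be small, and put $e=b/|b|$. Then
\[
\Lambda(U^b)=\lambda_\parallel\,e\otimes e+\lambda_\perp(I-e\otimes e),
\]
where $\lambda_\parallel,\lambda_\perp$ depend only on $|b|$ and satisfy
\[
\lambda_\parallel=\frac85\Bigl(\frac{|b|}{16\pi}\Bigr)^2+O(|b|^3),\qquad
\lambda_\perp=-\frac7{15}\Bigl(\frac{|b|}{16\pi}\Bigr)^2+O(|b|^3).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmC}]
We use \cite[Theorem 1]{KS11} with the exponent $3/2$. It states that a solution of the unforced
stationary system in $\{|x|>R\}$ with $|w|\le C_{**}/(R+|x|)$, where $C_{**}$ is below an absolute
constant, satisfies $w=U^b+O(|x|^{-3/2})$, with $b$ the net force. We may take $C_{**}=2[w]$. In
particular $|x||U^b|\le[w]$, so $b$ is small and Lemma \ref{lemhom} applies with $W=U^b$.

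If $b=0$, then $\Lambda=0$ and $m_w\asymp1$. If $b\ne0$, then $\lambda_\perp<0<\lambda_\parallel$
by Proposition \ref{propL}. Hence $m_w(R)\asymp R^\sigma$ with $\sigma=-\lambda_\perp$. Note that
$15\cdot16^2=3840$.

The upper bounds in \eqref{C1} follow from Theorem \ref{thmB}. For the lower bound let $a\perp b$,
and let $\phi=\phi_c$ be the field associated with $v(t)$ by Proposition \ref{propapp}. By
\eqref{dir} and \eqref{Mhom}, the vector $y=R^\Lambda C_0c$ satisfies
$a\cdot y\ge\frac12\eta c_\nu R^{-\nu}$. Since $\Lambda$ is symmetric and $\Lambda a=-\sigma a$,
\[
|C_0c|=|R^{-\Lambda}y|\ge R^\sigma a\cdot y\ge\tfrac12\eta c_\nu R^{\sigma-\nu}.
\]
By \eqref{sphere}, $c\mapsto\|\phi_c\|_{L^1(\Omega_{R_1})}$ is a norm on $\R^3$. By \eqref{app},
$|v(t)-\phi_c|\le C\eta R^{-\nu-1/4}$ in $\Omega_{R_1}$. This proves \eqref{C1}.
\end{proof}

\subsection{Optimality of the Upper Bound}
For a symmetric matrix $Q$ with zero trace put
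\[
W_Q:=\frac{Qn+2(n\cdot Qn)n}{|x|}.
\]
This field is solenoidal and homogeneous of degree $-1$, so $W_Q=\curl(W_Q\times x)$. The
spherical means of $n_in_j$ and $n_in_jn_kn_l$ are
\begin{equation}\label{means}
\tfrac13\delta_{ij}\quad\text{and}\quad
\tfrac1{15}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\end{equation}
For a constant vector $a$, the expression in braces in \eqref{defM} is
$7(n\cdot Qn)(n\cdot a)-n\cdot Qa$. Hence
\begin{equation}\label{MQ}
\cM(W_Q,a)=\Bigl(\frac{14}{15}-\frac13\Bigr)Qa=\frac35Qa .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmD}]
Take $Q=\operatorname{diag}(-2,1,1)$. Let $h(\rho)=1$ for $w_1$ and $h(\rho)=1/\log\rho$ for $w_2$,
and put
\[
w=\eps\curl\bigl(\chi\,h(|x|)\,W_Q\times x\bigr),\qquad\pi=0,\qquad F=w\otimes w-\nabla w .
\]
Then \eqref{stat} holds, $|F|\le C\eps|x|^{-2}$, and $|w|\le C\eps h(|x|)/|x|$. In particular
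$w_2\in L^{3,r}$ for $r>1$. Moreover,
$\rho w(\rho n)=\eps h(\rho)\{W_Q(n)+o(1)\}$ as $\rho\to\infty$.

Let $\xi(\rho)=M(\rho)c$. By \eqref{ode}, \eqref{flat} and \eqref{MQ}, for small $\eps$ and
$\rho\ge\rho_1$, with $\rho_1$ large,
\[
\bigl|\rho\xi'-\tfrac35\eps hQ\xi\bigr|\le\tfrac1{20}\eps h|\xi| .
\]
Put $J=-\xi\cdot Q\xi$. Since $|\xi|\le|Q\xi|$ and $J\le2|\xi|^2$,
\[
\rho J'\le-\eps h|Q\xi|^2\le-\tfrac12\eps hJ .
\]
Given $R>\rho_1$, choose $c$ so that $\xi(R)=(1,0,0)$. Then $J(R)=2$, and
\[
|\xi(\rho_1)|^2\ge\tfrac12J(\rho_1)\ge\exp\Bigl(\frac\eps2\int_{\rho_1}^Rh(\rho)
\frac{d\rho}\rho\Bigr).
\]
By \eqref{sphere} this gives the two lower bounds for $m_w(R)$. The final assertion follows from
Theorem \ref{thmB}\,$(\mathrm{ii})$.
\end{proof}

\section{Appendix: Exponents of the Landau Solution}
\begin{proof}[Proof of Proposition \ref{propL}]
Put $r=|x|$ and $z=e\cdot n$. The explicit formulas in \cite[Section 3]{KS11}, with the parameter
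there equal to $1/\tau$, read
\[
U^b=\frac2r\Bigl\{\Bigl(\frac{1-\tau^2}{(1-\tau z)^2}-1\Bigr)n+\frac{\tau(e-zn)}{1-\tau z}\Bigr\},
\qquad|b|=16\pi\tau+O(\tau^3).
\]
By uniqueness in \eqref{Phi}, $\Lambda(OW(O^{T}\cdot))=O\Lambda(W)O^{T}$ for every orthogonal matrix
$O$. Since $U^b$ is invariant under all $O$ fixing $e$, the matrix $\Lambda(U^b)$ has the asserted
form.

Expanding in $\tau$, we find $U^b=\tau W_1+\tau^2W_2+O(\tau^3/r)$, where
\[
W_1=\frac2r(e+zn),\qquad W_2=\frac2r\{ze+(2z^2-1)n\}=2W_Q,\qquad Q=e\otimes e-\tfrac13I .
\]
By \eqref{Phi}, $\Phi a=a+\tau T_1(W_1\odot a)+O(\tau^2|a|)$ on the unit sphere. Since $W_1$ is
even, $\cM(W_1,\cdot)$ vanishes on constant vectors. Therefore
\begin{equation}\label{second}
\Lambda a=\tau^2\bigl\{\cM(W_2,a)+\cM(W_1,T_1(W_1\odot a))\bigr\}+O(\tau^3|a|).
\end{equation}

Put $k=a\cdot e$ and $s=a\cdot n$. The field $3re-(e\cdot x)n$ is solenoidal, and its Laplacian is
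$2W_1$. Hence the bounded field
\[
\psi:=\tfrac12(a,\nabla)\{3re-(e\cdot x)n\}=\tfrac12(3se-kn-za+zsn)
\]
is solenoidal and satisfies $\Delta\psi=(a,\nabla)W_1=\nabla\cdot(W_1\odot a)$ in the sense of
distributions on $\R^3$. So $T_1(W_1\odot a)-\psi$ solves the homogeneous Stokes system in $\R^3$.
It grows sublinearly and is therefore constant. Thus we may replace $T_1(W_1\odot a)$ by $\psi$ in
\eqref{second}.

On the unit sphere,
\[
n\cdot W_1=4z,\qquad n\cdot\psi=\tfrac12(3zs-k),\qquad W_1\cdot\psi=3s-3kz+4z^2s ,
\]
so that
\[
3(n\cdot W_1)(n\cdot\psi)-W_1\cdot\psi=14z^2s-3kz-3s .
\]
By \eqref{means} and \eqref{MQ},
\[
\cM(W_1,\psi)=\frac{14}{15}(a+2ke)-ke-a=\frac{13ke-a}{15},\qquad
\cM(W_2,a)=\frac65Qa=\frac{18ke-6a}{15}.
\]
Adding these, we obtain
\[
\Lambda=\frac{\tau^2}{15}(31\,e\otimes e-7I)+O(\tau^3),
\]
which proves the proposition.
\end{proof}

\begin{remark}
For the Stokes drag $|b|=6\pi\,\mathrm{Re}$ on a sphere we get
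$\lambda_\parallel=\frac9{40}\mathrm{Re}^2+O(\mathrm{Re}^3)$. This agrees with the coefficient of
$\mathrm{Re}^2\log\mathrm{Re}$ in the drag formula of \cite{PP57}; compare \cite{BC63} for bodies
of general shape. The loss of decay comes from the transverse exponent $\lambda_\perp$, which has
the opposite sign.
\end{remark}

\end{document}
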